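\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\La}{\mathsf{\Lambda}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\vol}{vol}

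\begin{document}

\title[The divisor problem for the forms $L_1L_2Q$]
{The divisor problem for the binary forms $L_1L_2Q$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the asymptotic formula of de la Bret\`eche
and Browning for the divisor function summed over a product of two linear forms
and an irreducible quadratic form. The proof also removes the $\varepsilon$ from
their error term.

\medskip\noindent
\textsc{R\'esum\'e.}
Nous donnons une preuve courte et \'el\'ementaire de la formule asymptotique de
La Bret\`eche et Browning pour la somme des $\tau(L_1L_2Q)$, avec un terme
d'erreur un peu meilleur.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F=L_1L_2Q$, where $L_1,L_2$ are linear forms and $Q$ is a quadratic form in
$\x=(x_1,x_2)$, all with integer coefficients. Write $\tau(n)$ for the number of
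divisors of $n$. The subject of this note is the sum
\[
T(X):=\sum_{\substack{\x\in\Z^2\cap X\cR\\ F(\x)\neq0}}\tau(|F(\x)|),
\]
taken over the dilates $X\cR$ of a plane region $\cR$. Two assumptions are in
force throughout:
\begin{enumerate}
\item[(H1)] $\cR$ is convex and lies in the disc $|\x|\leq r$, where $r\geq1$;
\item[(H2)] $L_1,L_2$ are linearly independent, and $Q$ does not factor over $\Q$.
\end{enumerate}
With $(F_1,F_2,F_3):=(L_1,L_2,Q)$, put
\[
\varrho_i(d):=\#\{\x\in(\Z/d\Z)^2: F_i(\x)\equiv0 \bmod d\}.
\]
We shall prove the following estimate.

\begin{thm}\label{thm:T}
Assume {\rm(H1)} and {\rm(H2)}. For $X\geq2$,
\[
T(X)=2C\vol(\cR)X^2(\log X)^3+O\big(X^2(\log X)^2\big).
\]
The implied constant depends only on $L_1,L_2,Q$ and $r$, and
\[
C:=\prod_p\Big(1-\frac1p\Big)^3\Big(1+\sum_{\nu\geq1}
\frac{\varrho_1(p^\nu)+\varrho_2(p^\nu)+\varrho_3(p^\nu)}{p^{2\nu}}\Big),
\]
the primes being taken in increasing order.
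\end{thm}

This contains the main theorem of de la Bret\`eche and Browning
\cite[Th\'eor\`eme 1]{BB}. Their error term is $O(X^2(\log X)^{2+\varepsilon})$,
and they also assume that $\cR$ is open with piecewise $C^1$ boundary and that
the three forms are positive on $\cR$. Their paper contains further estimates,
with restricted divisors and with uniformity in the forms, which are designed for
Manin's conjecture. We do not treat those here.

Such sums were studied by Greaves \cite{Gr} for irreducible cubic forms, and by
Daniel \cite{Da}, using the geometry of numbers, for irreducible quartic forms.
Heath-Brown \cite{HB} adapted Daniel's method to four linear forms, with sums of
two squares in place of divisors. After \cite{BB}, divisor sums over three and
four linear forms were treated along similar lines by Browning \cite{Br} and
Loughran \cite{Lo}. For the form $x_1^4+x_2^4$, Leung and Pandey \cite{LP} have
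recently obtained a power saving by much deeper methods.

\section{Method and other results}

The proof in \cite{BB} has two main inputs. A level of distribution theorem, due
to Marasingha \cite{Ma} and modelled on \cite{Da}, handles the moduli up to
$X^2(\log X)^{-A}$. The remaining moduli are discarded by means of the Nair-type
upper bounds of \cite{BBnair}. The resulting estimate has to be uniform in the
forms, since it is then applied after many changes of variables.

We need neither input, and the forms stay fixed. Divisors are replaced by ideals,
so that each divisibility condition defines a single lattice, and we count points
on all the $O(X^2)$ lattices produced by the hyperbola method. By Cauchy's
inequality the total error is $O(X^2\sqrt W)$, where $W$ is a logarithmic average
of the very divisor sum being estimated. This gives
$W\ll(\log X)^4+\sqrt W\log X$, and hence $\sqrt W\ll(\log X)^2$. To our
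knowledge, this way of closing the argument is new for the present problem.

Several other ingredients are borrowed. Grouping lattices by their shortest
vector is Daniel's device \cite{Da}. Factoring the values of a form into ideals
is classical; see \cite{BS,LP} for recent uses. We cut the hyperbola at a point
depending on $\x$, as in \cite[\S2]{Lo}, and evaluate the main term by a
convolution, as in \cite{BB}. No result of these papers is used in the proofs.

\medskip

Write $Q=ax_1^2+bx_1x_2+cx_2^2$ and $\Delta=b^2-4ac$. Replacing $Q$ by $-Q$ if
necessary, we assume that $a>0$. Let $K=\Q(\sqrt\Delta)$, with ring of integers
$\cO_K$ and quadratic character $\chi$. Set $\cO:=\Z\times\Z\times\cO_K$, and
define a linear map $\xi=(\xi_1,\xi_2,\xi_3):\Z^2\to\cO$ by
\[
\xi_1:=L_1,\qquad \xi_2:=L_2,\qquad \xi_3:=ax_1+\tfrac12(b+\sqrt\Delta)x_2 .
\]
The absolute norms of the three components are
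\[
G_1:=|L_1|,\qquad G_2:=|L_2|,\qquad G_3:=a|Q|,
\]
which are homogeneous of degrees $(n_1,n_2,n_3):=(1,1,2)$.

By an \emph{ideal} of $\cO$ we always mean a triple $\fn=(\fn_1,\fn_2,\fn_3)$ of
non-zero ideals of the three factors. Its norm is
$\Nm\fn=\Nm\fn_1\,\Nm\fn_2\,\Nm\fn_3$. Ideals factor uniquely into prime ideals,
of which at most four lie above any rational prime. Let $\mu$ and $\tau_\cO$ be
the M\"obius function and the divisor function on ideals. If $F(\x)\neq0$, we
identify $\xi(\x)$ with the ideal it generates, which has norm $a|F(\x)|$. The set
\[
\La(\fn):=\{\x\in\Z^2:\xi(\x)\in\fn\}
\]
is a lattice, and we put
\begin{align}
\delta(\fn)&:=1/\det\La(\fn),\notag\\
g_\fk(\fe)&:=\sum_{\fd\fm=\fe}\delta(\fk\fd)\frac{\mu(\fm)}{\Nm\fm},\label{eq:g}\\
h(\fk)&:=\mu(\fk)\prod_p\big(1-v_p(a\Nm\fk)\big).\notag
\end{align}

By (H2), no two of the four linear forms $\xi_1,\xi_2,\xi_3,\bar\xi_3$ are
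proportional, where the bar denotes conjugation in $K$. Fix an integer $B\geq1$
that is divisible in $\cO_K$ by $a\Delta$ and by the determinants of the six pairs
of these forms. Call an ideal $\fk$ \emph{admissible} if it is squarefree and
$v_p(\Nm\fk)\neq1$ for every $p\nmid B$. For such an ideal we always write
\[
k:=\prod_{p\mid\Nm\fk,\ p\nmid B}p,\qquad\text{so that}\qquad \Nm\fk\geq k^2 .
\]

We shall express $T(X)$ as a combination, with coefficients $h(\fk)$, of the sums
\[
S(X;\fk):=\sum_{\substack{\x\in\La(\fk)\cap X\cR\\ F(\x)\neq0}}
\tau_\cO\big(\xi(\x)/\fk\big).
\]
Until Section \ref{sec:T}, implied constants depend only on $L_1,L_2,Q$, and on
$\varepsilon$ where it occurs.

\begin{thm}\label{thm:S}
Let $\cR$ be a convex subset of the disc $|\x|\leq1$. For $X\geq2$ and every
admissible $\fk$,
\[
S(X;\fk)=2\sigma(\fk)\vol(\cR)X^2(\log X)^3+O\big(k^{-6/5}X^2(\log X)^2\big),
\]
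where $\sigma(\fk):=L(1,\chi)\sum_\fe g_\fk(\fe)$.
\end{thm}

The leading constants add up as they should.

\begin{thm}\label{thm:C}
The series $\sum_{\fk}h(\fk)\sigma(\fk)$, taken over admissible $\fk$, converges
absolutely, and its sum is $C$.
\end{thm}

From analytic number theory we use only the bound $\tau(n)\ll n^\varepsilon$ and
two classical facts of Dirichlet and Mertens (see \cite[\S4.3]{MV}):
\begin{equation}\label{eq:classical}
\sum_{n\leq t}(1*\chi)(n)=L(1,\chi)t+O(\sqrt t),\qquad
\prod_p\Big(1-\frac{\chi(p)}p\Big)=\frac1{L(1,\chi)}.
\end{equation}
Recall that $\cO_K$ has $(1*\chi)(n)$ ideals of norm $n$. Thus, for every $t>0$,
the $i$th factor of $\cO$ has $O(t)$ non-zero ideals of norm at most $t$, and
partial summation gives
\begin{equation}\label{eq:H}
H_i(t):=\sum_{\Nm\fm_i\leq t}\frac1{\Nm\fm_i}=\kappa_i\max\{\log t,0\}+O(1),
\end{equation}
with $\kappa_1=\kappa_2=1$ and $\kappa_3=L(1,\chi)$.

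Section \ref{sec:local} gathers the arithmetic facts. Theorem \ref{thm:C} is
proved in Section \ref{sec:C} by recognising a $p$-adic integral. The lattice
point argument for Theorem \ref{thm:S} occupies Section \ref{sec:S}, and Theorem
\ref{thm:T} is deduced in Section \ref{sec:T}.

\section{Properties of the functions $\delta$, $g$ and $h$}\label{sec:local}

Let $\cI_p$ be the set of ideals whose norm is a power of $p$, including $\cO$.
Every ideal factors uniquely as $\fn=\prod_p\fn^{(p)}$ with $\fn^{(p)}\in\cI_p$.

\begin{lem}\label{lem:delta}
{\rm 1)} If $\Nm\fm$ and $\Nm\fn$ are coprime, then
$\delta(\fm\fn)=\delta(\fm)\delta(\fn)$.

{\rm 2)} For every $\fn$ we have $\delta(\fn)\ll(\Nm\fn)^{-1/4}$.

{\rm 3)} Let $p\nmid B$. If $\fn$ is squarefree and $p^2\mid\Nm\fn$, then
$\La(\fn)\subseteq p\Z^2$. In particular, $\La(\fk)\subseteq k\Z^2$ for
admissible $\fk$.

{\rm 4)} Let $p\nmid B$. Then $\delta(\fn)=1/p$ if $\Nm\fn=p$, and
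$\delta(\fn)\leq1/p^2$ if $p^2\mid\Nm\fn$.
\end{lem}

\begin{proof}
1) The group $\Z^2/\La(\fn)$ embeds in $\cO/\fn$, so its order divides $\Nm\fn$.
Hence $\La(\fm\fn)=\La(\fm)\cap\La(\fn)$ is an intersection of subgroups of
coprime indices.

2) Fix $\x_0\in\Z^2$ with $F(\x_0)\neq0$. If $m=\det\La(\fn)$, then
$m\x_0\in\La(\fn)$, so that $\Nm\fn$ divides $am^4F(\x_0)$.

3) Fix a prime $\fP$ of $\cO_K$ above $p$. Consider the four homomorphisms
$\cO\to\cO_K/\fP$ that send $(u_1,u_2,u_3)$ to the classes of $u_1$, $u_2$, $u_3$
and $\bar u_3$. As $p$ is unramified, a prime ideal of $\cO$ of norm $p^f$ is the
kernel of exactly $f$ of them. So at any $\x\in\La(\fn)$, two of the forms
$\xi_1,\xi_2,\xi_3,\bar\xi_3$ vanish modulo $\fP$. Their determinant is invertible
modulo $\fP$, whence $\x\in p\Z^2$.

4) Let $\Nm\fp=p$. None of the four forms vanishes identically modulo $\fP$, so
some $\xi(\x)$ lies outside $\fp$. This element generates the additive group
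$\cO/\fp^j\simeq\Z/p^j\Z$, and so $\delta(\fp^j)=p^{-j}$. If $p^2\mid\Nm\fn$, then
$\fn$ is divisible either by the square of such a $\fp$ or by an ideal to which
part 3 applies.
\end{proof}

\begin{lem}\label{lem:g}
For admissible $\fk$ we have
$\sum_\fe|g_\fk(\fe)|\,\Nm(\fk\fe)^{1/16}\ll k^{-6/5}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:delta}(1), the sum equals $\prod_pA_p$, where
\[
A_p:=\sum_{\fe\in\cI_p}|g_{\fk^{(p)}}(\fe)|\,\Nm(\fk^{(p)}\fe)^{1/16}.
\]
For each $j\geq0$ there are at most $(j+1)^4$ ideals $\fe$ with
$\Nm(\fk^{(p)}\fe)=p^j$. For any of them, the sum \eqref{eq:g} defining
$g_{\fk^{(p)}}(\fe)$ has at most $16$ non-zero terms, and each is $O(p^{-j/4})$ by
Lemma \ref{lem:delta}(2). Thus $A_p\ll1$, which suffices for $p\mid B$.

Let $p\nmid B$. When $j\geq2$, each of these terms is also at most $p^{-2}$ in
absolute value, by Lemma \ref{lem:delta}(4). So the exponents $j\geq2$ contribute
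\[
\ll\sum_{j\geq2}(j+1)^4p^{j/16-\max\{2,\,j/4\}}\ll p^{-3/2}
\]
to $A_p$. If $p\mid k$, no other exponent occurs. If $p\nmid k$, then
$\fk^{(p)}=\cO$. In that case $j=0$ contributes $1$, and $j=1$ contributes nothing
because $g_\cO(\fp)=\delta(\fp)-1/p=0$ when $\Nm\fp=p$. Therefore
\[
\prod_pA_p\ll\prod_{p\mid k}O(p^{-3/2})\ll k^{-6/5}.\qedhere
\]
\end{proof}

The next identity takes the place of \cite[Lemme 10]{BB}. Like that lemma, it
extends the classical formula
$\tau(mn)=\sum_{d\mid(m,n)}\mu(d)\tau(m/d)\tau(n/d)$. For $\fk\in\cI_p$ put
$h_p(\fk):=\mu(\fk)(1-v_p(a\Nm\fk))$, so that $h(\fk)=\prod_ph_p(\fk^{(p)})$ for
every $\fk$.

\begin{lem}\label{lem:h}
For every prime $p$ and every $\fn\in\cI_p$,
\begin{equation}\label{eq:local}
\sum_{\fk\mid\fn}h_p(\fk)\tau_\cO(\fn/\fk)=1+v_p(\Nm\fn)-v_p(a).
\end{equation}
Moreover, $h$ is supported on admissible ideals, and
\begin{equation}\label{eq:sumh}
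\sum_\fk|h(\fk)|\,k^{-6/5}\ll1 .
\end{equation}
\end{lem}

\begin{proof}
The left side of \eqref{eq:local} is $P(1)-P'(1)$, where
\[
P(z):=\sum_{\fk\mid\fn}\mu(\fk)\tau_\cO(\fn/\fk)z^{v_p(a\Nm\fk)}
=z^{v_p(a)}\prod_{\fp^e\parallel\fn}\big(e+1-ez^{v_p(\Nm\fp)}\big).
\]
Every factor equals $1$ at $z=1$. Hence $P(1)=1$ and $P'(1)=v_p(a)-v_p(\Nm\fn)$,
which proves \eqref{eq:local}.

The claim about the support follows from the definition of $h$, since $a\mid B$.
At most $16^{\omega(Bk)}$ admissible ideals share a given value of $k$, and each
has $h(\fk)\ll3^{\omega(k)}$. As $48^{\omega(k)}\ll k^{1/10}$, we obtain
\eqref{eq:sumh}.
\end{proof}

\section{Interpretation of the constant}\label{sec:C}

We prove Theorem \ref{thm:C}. By Lemma \ref{lem:g} and \eqref{eq:sumh}, the double
series $\sum_{\fk,\fe}h(\fk)g_\fk(\fe)$ converges absolutely. It is therefore the
product over $p$ of the factors
\begin{equation}\label{eq:euler}
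\sum_{\fk,\fe\in\cI_p}h_p(\fk)g_\fk(\fe)
=\prod_{\fp\mid p}\Big(1-\frac1{\Nm\fp}\Big)
\sum_{\fk,\fd\in\cI_p}h_p(\fk)\delta(\fk\fd).
\end{equation}
The last sum converges absolutely by Lemma \ref{lem:delta}(2), and the product
over $\fp\mid p$ equals $(1-1/p)^3(1-\chi(p)/p)$.

Extend $\xi$ to a map $\Z_p^2\to\cO\otimes\Z_p$, and identify $\cI_p$ with the set
of ideals of finite index in $\cO\otimes\Z_p$. For the Haar probability measure on
$\Z_p^2$, the set where $\fk\fd\mid\xi(\x)$ has measure $\delta(\fk\fd)$. Outside
the null set $F(\x)=0$, the element $\xi(\x)$ generates an ideal of norm
$p^{v_p(aF(\x))}$. By \eqref{eq:local}, the last sum in \eqref{eq:euler} is thus
\[
\int_{\Z_p^2}\sum_{\substack{\fk,\fd\in\cI_p\\ \fk\fd\mid\xi(\x)}}h_p(\fk)\,\mathrm{d}\x
=\int_{\Z_p^2}\big(1+v_p(F(\x))\big)\,\mathrm{d}\x
=1+\sum_{i=1}^3\sum_{\nu\geq1}\frac{\varrho_i(p^\nu)}{p^{2\nu}}.
\]
Now take the product over $p$. By \eqref{eq:classical}, the factors $1-\chi(p)/p$
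cancel the factor $L(1,\chi)$ in the definition of $\sigma(\fk)$, and what remains
is $C$. \qed

\section{Proof of Theorem \ref{thm:S}}\label{sec:S}

We begin with the usual lattice point estimate. Leaving out the origin removes the
term $O(1)$ from the error, as observed in \cite[Lemma 3.1]{Lo}.

\begin{lem}\label{lem:lattice}
Let $\La\subset\R^2$ be a lattice whose shortest non-zero vector has length
$\lambda$, and let $\cB$ be a convex subset of the disc $|\x|\leq X$. Then, with an
absolute implied constant,
\[
\#\{\x\in\La\cap\cB:\x\neq\mathbf{0}\}=\frac{\vol(\cB)}{\det\La}
+O\Big(\frac X\lambda\Big).
\]
\end{lem}

\begin{proof}
Take a reduced basis $\mathbf{e}_1,\mathbf{e}_2$ of $\La$, so that
$|\mathbf{e}_1\cdot\mathbf{e}_2|\leq\frac12|\mathbf{e}_1||\mathbf{e}_2|$. Then
$|u_1\mathbf{e}_1+u_2\mathbf{e}_2|^2\geq\frac12\lambda^2|\bu|^2$ for $\bu\in\R^2$.
In the coordinates $\bu$, the lattice becomes $\Z^2$, and $\cB$ becomes a convex
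set of area $\vol(\cB)/\det\La$ inside the disc $|\bu|\leq Y:=\sqrt2X/\lambda$. If
$Y\geq1$, its boundary meets $O(Y)$ squares of the unit grid, and the result
follows. If $Y<1$, it contains no non-zero integer point and has area at most
$\pi Y$.
\end{proof}

\subsection{The hyperbola method}

Fix $X\geq2$ and an admissible $\fk$. For each ideal $\fd$ let
\[
\cB^+(\fd):=\{\x\in X\cR:\ G_i(\x)\geq\Nm\fk_i\,(\Nm\fd_i)^2\ \text{ for }i=1,2,3\},
\]
and define $\cB^-(\fd)$ in the same way with strict inequalities. The two sets have
the same area, and $F$ does not vanish on them. In each of the three components of
$\xi(\x)/\fk$, pair every divisor with its complementary divisor. This gives
\begin{equation}\label{eq:sandwich}
8\sum_{\fd\in\cD}\#\big(\La(\fk\fd)\cap\cB^-(\fd)\big)\leq S(X;\fk)\leq
8\sum_{\fd\in\cD}\#\big(\La(\fk\fd)\cap\cB^+(\fd)\big),
\end{equation}
where $\cD$ is the set of $\fd$ for which $\cB^+(\fd)$ is non-empty. We have
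\begin{equation}\label{eq:D}
\Nm\fd_i\ll\Big(\frac{X^{n_i}}{\Nm\fk_i}\Big)^{1/2}\quad(\fd\in\cD),
\qquad\text{and so}\qquad
\#\cD\ll\frac{X^2}{\sqrt{\Nm\fk}}\leq\frac{X^2}{k}.
\end{equation}

For $t>0$, the set $G_i\geq t$ is a disjoint union of two half-planes, or the
complement of the interior of an ellipse, or a disjoint union of four convex sets
bounded by branches of hyperbolas. The set $G_i>t$ has the same shape. Hence the
indicator function of $\cB^\pm(\fd)$ is a signed sum of $O(1)$ indicator functions
of convex subsets of $X\cR$, and we may apply Lemma \ref{lem:lattice} to both sides
of \eqref{eq:sandwich}.

By Lemma \ref{lem:delta}(3), a shortest non-zero vector of $\La(\fk\fd)$ can be
written as $k\bw_\fd$ with $\bw_\fd\in\Z^2$. We obtain
\begin{equation}\label{eq:ME}
S(X;\fk)=8M+O(XE/k),
\end{equation}
where
\[
M:=\sum_{\fd}\delta(\fk\fd)\vol\big(\cB^+(\fd)\big),\qquad
E:=\sum_{\fd\in\cD}\frac1{|\bw_\fd|}.
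\]

\subsection{The main term}

\begin{lem}\label{lem:M}
We have
$8M=2\sigma(\fk)\vol(\cR)X^2(\log X)^3+O\big(k^{-6/5}X^2(\log X)^2\big)$.
\end{lem}

\begin{proof}
M\"obius inversion of \eqref{eq:g} gives
$\delta(\fk\fd)=\sum_{\fe\fm=\fd}g_\fk(\fe)/\Nm\fm$. Writing each area as an
integral over $\x=X\bu$, we find that
\[
M=X^2\int_\cR\sum_\fe g_\fk(\fe)\prod_{i=1}^3
H_i\bigg(\frac{X^{n_i/2}\sqrt{G_i(\bu)}}{\Nm\fe_i\sqrt{\Nm\fk_i}}\bigg)\,\mathrm{d}\bu .
\]
For $F(\bu)\neq0$, put $\ell(\bu):=1+\sum_i|\log G_i(\bu)|$. By \eqref{eq:H}, the
$i$th factor in the product is
\[
\tfrac12n_i\kappa_i\log X+O\big(\ell(\bu)+\log\Nm(\fk\fe)\big).
\]
The product is therefore
\[
\tfrac14L(1,\chi)(\log X)^3+O\big(\ell(\bu)^3\,\Nm(\fk\fe)^{1/16}(\log X)^2\big).
\]
Each $G_i$ is a product of absolute values of non-zero real or complex linear
forms, so $\ell^3$ is integrable on the unit disc. Lemma \ref{lem:g} completes the
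proof.
\end{proof}

\subsection{The error term}

Define the non-decreasing function
\[
W(X):=1+\sum_{\substack{\bw\in\Z^2,\ |\bw|\leq X\\ F(\bw)\neq0}}
\frac{\tau_\cO(\xi(\bw))}{|\bw|^2}.
\]

\begin{lem}\label{lem:E}
We have $E\ll k^{-1/5}X\sqrt{W(X)}$.
\end{lem}

\begin{proof}
We may suppose that $\cD$ is non-empty, so that $k\ll X^2$ by \eqref{eq:D}. The
terms with $|\bw_\fd|>X$ contribute at most $\#\cD/X\ll X/k$. For the other terms
we use the fact that $\bw_\fd=\bw$ implies $\xi(k\bw)\in\fd$.

Suppose first that $0<|\bw|\leq X$ and $F(\bw)=0$. By (H2), exactly one component
of $\xi(k\bw)$ vanishes, and it is one of the first two, say $\xi_1$. The other two
have norm $O(X^6)$. If $\bw_\fd=\bw$, there are thus $O(X^\varepsilon)$ choices for
$(\fd_2,\fd_3)$, and by \eqref{eq:D} there are $O(X^{1/2})$ choices for $\fd_1$.
These vectors $\bw$ lie on two lines through the origin, so the sum of $1/|\bw|$
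over them is $O(\log X)$. Their contribution to $E$ is
\[
\ll X^{1/2+\varepsilon}\log X\ll X^{3/5}\ll k^{-1/5}X,
\]
on taking $\varepsilon=1/20$.

Suppose next that $|\bw|\leq X$ and $F(\bw)\neq0$. The number of $\fd$ with
$\bw_\fd=\bw$ is then at most
$\tau_\cO(\xi(k\bw))\leq16^{\omega(k)}\tau_\cO(\xi(\bw))$. So the sum of
$|\bw_\fd|^{-2}$ over all the remaining $\fd$ is at most $16^{\omega(k)}W(X)$. By
Cauchy's inequality and \eqref{eq:D}, their contribution to $E$ is at most
\[
\big(\#\cD\cdot16^{\omega(k)}W(X)\big)^{1/2}
\ll\frac{4^{\omega(k)}}{\sqrt k}X\sqrt{W(X)}\ll k^{-1/5}X\sqrt{W(X)}.\qedhere
\]
\end{proof}

Inserting Lemmas \ref{lem:M} and \ref{lem:E} in \eqref{eq:ME}, we obtain
\begin{equation}\label{eq:almost}
S(X;\fk)=2\sigma(\fk)\vol(\cR)X^2(\log X)^3
+O\Big(k^{-6/5}X^2\big((\log X)^2+\sqrt{W(X)}\big)\Big).
\end{equation}
It remains to bound $W(X)$, and \eqref{eq:almost} itself does this. Take $\fk=\cO$,
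let $\cR$ be the closed unit disc, and replace $X$ by any $Y\in[2,X]$. Then
\[
\sum_{\substack{|\bw|\leq Y\\ F(\bw)\neq0}}\tau_\cO(\xi(\bw))
\ll Y^2\big((\log X)^3+\sqrt{W(X)}\big).
\]
Thus the annulus $Y/2<|\bw|\leq Y$ contributes $O((\log X)^3+\sqrt{W(X)})$ to
$W(X)$. The range $2<|\bw|\leq X$ is covered by $O(\log X)$ such annuli, and the
vectors with $|\bw|\leq2$ contribute $O(1)$. Hence
\[
W(X)\ll(\log X)^4+\sqrt{W(X)}\,\log X .
\]
Since $W(X)$ is finite, it follows that $\sqrt{W(X)}\ll(\log X)^2$. Substituting
this in \eqref{eq:almost} proves Theorem \ref{thm:S}. \qed

\section{Proof of Theorem \ref{thm:T}}\label{sec:T}

Replacing $(X,\cR)$ by $(rX,r^{-1}\cR)$ leaves $T(X)$ unchanged and alters the
main term by $O_r(X^2(\log X)^2)$. We may therefore assume that $r=1$.

Let $\x\in\Z^2$ with $F(\x)\neq0$. Apply \eqref{eq:local} to $\fn=\xi(\x)^{(p)}$.
As $\xi(\x)$ has norm $a|F(\x)|$, the right side is $1+v_p(F(\x))$. Taking the
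product over all primes gives
\[
\tau(|F(\x)|)=\sum_{\fk\mid\xi(\x)}h(\fk)\,\tau_\cO\big(\xi(\x)/\fk\big).
\]
Hence $T(X)=\sum_\fk h(\fk)S(X;\fk)$, the sum being over admissible ideals. By
Theorem \ref{thm:S},
\[
T(X)=2\vol(\cR)X^2(\log X)^3\sum_\fk h(\fk)\sigma(\fk)
+O\Big(X^2(\log X)^2\sum_\fk|h(\fk)|\,k^{-6/5}\Big).
\]
The first series equals $C$ by Theorem \ref{thm:C}, and the second is $O(1)$ by
\eqref{eq:sumh}. \qed

\end{document}
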